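\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\YM}{\mathrm{YM}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Uhlenbeck Compactness]{Uhlenbeck Compactness for Instantons over $\theta$-deformed 4-Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Uhlenbeck's compactness theorem for the Connes--Landi sphere $S^4_\theta$, and for the deformation $M_\theta$ of any closed oriented Riemannian 4-manifold along a 2-torus, where $\theta$ is irrational. Yang--Mills connections of bounded rank and energy subconverge, away from finitely many orbits, to a smooth Yang--Mills connection on a finitely-generated projective module. For instantons the charge lost at each orbit is an integer. In contrast with the commutative case, curvature can concentrate only where the algebra has finite-dimensional representations. If it has none, then the instanton moduli spaces are compact, the Yang--Mills flow never concentrates curvature, and every projective module carries a minimizer of the Yang--Mills functional. The results extend to tori of higher dimension and include all irrational noncommutative 4-tori.
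\end{abstract}

\maketitle
\allowdisplaybreaks

Connes and Landi \cite{CL} associate a noncommutative manifold $M_\theta$ to each Riemannian manifold $M$ with an isometric torus action. It has differential forms, a Hodge star and an integral, so there is a Yang--Mills theory on its finitely-generated projective modules. The basic example is the sphere $S^4_\theta$. For irrational $\theta$, Peterka \cite{peterka} determined the topological sectors of this theory by showing that modules over $C(S^4_\theta)$ are classified by a rank and an index. That paper ends by asking about moduli spaces of instantons and their singularities. Families of instantons have been constructed in \cite{LvS}, \cite{BL} and \cite{BvS} (see also \cite{CLS}). The local structure of the moduli spaces over a general $M_\theta$ was studied by Takai \cite{takai} and by Brain, Landi and van Suijlekom \cite{BLvS}. In the commutative case, one passes from the local theory to the global theory and its applications by means of Uhlenbeck's compactness and removable singularity theorems (\cite{U1}, \cite{U2}, \cite{DK}). To our knowledge no analog of these has been available for $M_\theta$, even for $M=S^4$. We prove one here.

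Suppose for the moment that the torus is 2-dimensional and that $\theta$ is irrational. We show that a sequence of Yang--Mills connections of bounded rank and energy has a subsequence that converges smoothly, modulo gauge, outside finitely many orbits. The limit extends over these orbits as a smooth connection on a finitely-generated projective module. For instantons, each exceptional orbit absorbs a positive integer amount of charge (Theorem \ref{main}).

So far the statement resembles the classical one. The difference is that \emph{every exceptional orbit is a point or a circle}. These are exactly the orbits over which $C(M_\theta)$ has finite-dimensional representations. Near every other orbit the curvature satisfies an a priori bound, with no smallness assumption on the energy:
\[ \|F\|\ \leq\ \frac{K}{\min_{1\leq d\leq N}|\exp(2\pi i d\theta)-1|}. \]
Here $N$ is proportional to the energy, and $K$ depends neither on $\theta$ nor on the module (Theorem \ref{nosmall}). On $S^4_\theta$, instantons can therefore shrink only along the two commutative 2-spheres $z_1=0$ and $z_2=0$. They do shrink at every orbit in these spheres (Example \ref{bubble}).

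If $C(M_\theta)$ has no finite-dimensional representations, then nothing can shrink. This happens for locally free actions of the 2-torus, and for all irrational noncommutative 4-tori. In that case the instanton moduli spaces are compact, the Yang--Mills flow has bounded curvature for all time, and the Yang--Mills functional attains its infimum on every module (Theorem \ref{free}). The last statement extends the existence of minimizers, proved by Connes and Rieffel \cite{CR} for noncommutative 2-tori, to the critical dimension and to curved spaces. It is false in the commutative case. For example, a flat 4-torus has no instantons of charge one \cite{BvB}, although the corresponding energy can be approached. That noncommutativity should remove small instantons is an idea of Nekrasov and Schwarz \cite{NS}, who saw it in the ADHM equations for the Moyal plane. Our argument needs no ADHM description and no complex structure.

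The difficulty in adapting Uhlenbeck's proof is that the energy is measured by a trace, and for irrational $\theta$ there are projections of arbitrarily small trace. Curvature of very large norm can live on such a projection. We use spectral theory in place of the Coulomb gauge. Large curvature creates a deep bound state of a Schr\"odinger operator, and a Cwikel--Lieb--Rozenblum inequality bounds the number of bound states by the energy. The deepest states then span a space of bounded dimension that is almost invariant under the algebra. In this way a bubble produces an approximate finite-dimensional representation, which a determinant excludes.

Several ingredients come from elsewhere. Our eigenvalue count follows the method of Rumin \cite{rumin}, in the operator-valued form due to Frank \cite{frank}. Inequalities of this type on noncommutative tori were proved by McDonald and Ponge \cite{MP}; we need a version that is uniform in the connection. The determinant obstruction is familiar from almost commuting unitaries \cite{EL}. Recovering a space from eigenfunctions goes back to \cite{BBG}, and R{\aa}de \cite{rade} used refined Kato inequalities to prove decay of Yang--Mills fields.

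\section{The $\theta$-deformed Manifolds $M_\theta$}

This section fixes notation. Throughout, $M$ is a closed, connected, oriented Riemannian 4-manifold on which a torus $T$ of any dimension $m$ acts by isometries. We write characters of $T$ as $\gamma\mapsto\gamma^r$, $r\in\Z^m$, and let $\theta$ be a real skew-symmetric form on $\Z^m$. When $m=2$ we identify $\theta$ with its value on the standard basis.

The noncommutative torus $A_\theta$ is the universal C*-algebra generated by unitaries $U^r$ with $U^rU^{r'}=\exp(\pi i\theta(r,r'))U^{r+r'}$. It carries the action $\beta_\gamma(U^r)=\gamma^rU^r$ and the trace $\tau(U^r)=\delta_{r,0}$. We extend $\tau$ to matrices without normalizing it. We use the description of $M_\theta$ by fixed points, due to Connes and Dubois-Violette \cite{CDV}.

\begin{definition}
A smooth differential form $\alpha$ on $M$ with values in $A_\theta$ is \emph{invariant} if $\gamma^*\alpha=\beta_\gamma(\alpha)$ for all $\gamma\in T$. The invariant forms make up $\Omega(M_\theta)$, with the differential and Hodge star of $M$. The invariant functions make up $C^\infty(M_\theta)$, whose norm completion is $C(M_\theta)$.
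\end{definition}

Thus $fU^r\in C^\infty(M_\theta)$ whenever $f\in C^\infty(M)$ has weight $r$, that is, $f(\gamma x)=\gamma^rf(x)$.

\begin{definition}
For an orbit $O$, let $\Gamma_O\subset\Z^m$ be the lattice of characters that are trivial on its stabilizer. The orbit is \emph{rational} if $\theta$ takes rational values on $\Gamma_O\times\Gamma_O$. We say that $\theta$ is \emph{irrational on $M$} if every rational orbit has dimension at most 1.
\end{definition}

The rank of $\Gamma_O$ is $\dim O$, so orbits of dimension at most 1 are always rational. The restriction of $C(M_\theta)$ to $O$ is the twisted group algebra of $\Gamma_O$. It has a finite-dimensional representation exactly when $O$ is rational.

\begin{example}
If $m=2$, then any irrational $\theta$ is irrational on $M$, for every action. For the standard action on $S^4\subset\mathbb C^2\times\mathbb R$ we obtain $S^4_\theta$, with generators $z_j=\zeta_jU_j$, where $\zeta_1,\zeta_2$ are the complex coordinates. Its rational orbits fill the set $\Sigma=\{\zeta_1\zeta_2=0\}$. If $M=T$ is a 4-torus, then $C(M_\theta)=A_\theta$, and there is no rational orbit as soon as one entry of $\theta$ is irrational.
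\end{example}

By a \emph{module} we mean a nonzero finitely-generated projective right $C^\infty(M_\theta)$-module with a Hermitian structure. It can be written as $E=pC^\infty(M_\theta)^n$ for a projection $p$. So $E$ is the space of invariant sections of a bundle $\E$ over the ordinary manifold $M$, whose fibers are the Hilbert $A_\theta$-modules $p(x)A_\theta^n$. Its rank is the constant $\rk E=\tau(p(x))$. A \emph{connection} is an operator $\nabla=pd+a$, where $a=-a^*\in pM_n(\Omega^1(M_\theta))p$. It acts on all sections of $\E$, invariant or not, and has a unitary parallel transport. Its curvature is $F$.

Let $\phi$ be a tensor with values in $\E$ or $\End\E$, with components $\phi_I$ in an orthonormal frame (for 2-forms we take $I=(\mu<\nu)$). We put
\[ |\phi|^2=\sum_I\phi_I^*\phi_I,\qquad \|\phi\|=\big\||\phi|^2\big\|^{1/2}. \]
At each point $|\phi|^2$ is a positive element of a C*-algebra, and $\|\phi\|$ is a number. The energy density, the energy and the charge are
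\[ e=\tau(|F|^2),\qquad \YM(\nabla)=\int_Me,\qquad k(E)=\frac1{8\pi^2}\int_M\tau(F\wedge F). \]
The functions $e$ and $\|F\|$ are constant on orbits, and $k(E)$ does not depend on $\nabla$. The connection is \emph{Yang--Mills} if $d_\nabla^*F=0$, and is an \emph{instanton} if $*F=-F$. An instanton is Yang--Mills, and satisfies $\tau(F\wedge F)=e\,d\mathrm{vol}$.

We write $L=\nabla^*\nabla$, and $\Delta\geq0$ for the scalar Laplacian. The \emph{Yang--Mills flow} is the equation $\partial_t\nabla=-d_\nabla^*F$. It decreases $\YM$, and Yang--Mills connections are its stationary solutions. With $\Box=\partial_t+L$, the Bochner formula and the Ricci identities give, along the flow,
\begin{equation}\label{bochner}
\Box\nabla^jF=\sum_{a+b=j}\big(\nabla^aF\#\nabla^bF+\nabla^a\Rm\#\nabla^bF\big).
\end{equation}
Here $\Rm$ is the curvature of $M$ and $\#$ denotes a universal bilinear expression. These identities are algebraic, so the coefficient algebra plays no role in them.

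Fix $\ell_0\leq1$ smaller than the injectivity radius of $M$. Unless we say otherwise, $C$ denotes a constant that depends only on $M$, and not on $\theta$, $E$ or $\nabla$.

\begin{lemma}\label{radial}
Extend a vector of norm at most 1 at $x$ to a section $\xi$ over $B(x,\ell_0)$ by parallel transport along radial geodesics. Then $\|\nabla\xi(y)\|\leq C\,d(x,y)\sup\|F\|$, and $\|\nabla^j\xi(y)\|$ is bounded in terms of $\sup\|\nabla^aF\|$ for $a<j$. The suprema are over the segment from $x$ to $y$.
\end{lemma}
\begin{proof}
In normal coordinates let $X=\sum y^\mu\partial_\mu$. Since $\nabla_X\xi=0$, we have $(\nabla_X+1)\nabla_\mu\xi=F(X,\partial_\mu)\xi$. Differentiating, we express $(\nabla_X+j)\nabla_{\mu_1}\cdots\nabla_{\mu_j}\xi$ through derivatives of $F$ and $\xi$ of order less than $j$. Now integrate along the segment and use induction.
\end{proof}

\section{Counting Eigenvalues}

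In this section $\theta$ and $\nabla$ are arbitrary. We prove two spectral estimates that do not involve the curvature.

Let $\mathcal H_x=p(x)L^2(A_\theta,\tau)^n$, and let $\mathbf H$ be the Hilbert space of square-integrable sections of the bundle $\mathcal H$. The torus acts on $\mathbf H$ by $(\gamma\cdot\sigma)(x)=\beta_\gamma(\sigma(\gamma^{-1}x))$. The invariant subspace $H$ is the $L^2$-completion of $E$. We write $\|\cdot\|_2$ for the norm of $\mathbf H$.

\begin{lemma}\label{weights}
Let $V\in\End E$ be self-adjoint. Then $\mathbf H=\bigoplus_rHU^r$, and the operator $L-V$ on $\mathbf H$ is the direct sum of copies of its restriction to $H$. This restriction has compact resolvent, and its eigenvectors lie in $E$.
\end{lemma}
\begin{proof}
Right multiplication by $U^r$ is unitary, commutes with $L-V$, and carries $H$ onto the subspace of weight $r$. This gives the first two claims.

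An invariant function has the form $\sum f_rU^r$, with $f_r$ of weight $r$. The map $\sum f_rU^r\mapsto\sum f_r$ is a unitary onto $L^2(M)$ that commutes with $\Delta$ and takes $C^\infty(M_\theta)$ onto $C^\infty(M)$. So the Rellich and Sobolev theorems hold for invariant sections. The elliptic $L^2$ estimates for $L$ hold for sections with values in any Hilbert space, since its principal symbol is scalar. The last claim follows.
\end{proof}

Let $s_1,s_2,\ldots\in E$ be an orthonormal basis of $H$ with $(L+1)s_j=\mu_js_j$ and $1\leq\mu_1\leq\mu_2\leq\cdots$. Each $s_j(x)s_j(x)^*$ is a positive element of $\End\E_x$.

\begin{prop}\label{weyl}
For all $\Lambda\geq1$, at every point of $M$,
\[ \sum_{\mu_j\leq\Lambda}s_js_j^*\leq C\Lambda^2,\qquad
\sum_{\mu_j\leq\Lambda}\mu_j^{-1}s_js_j^*\leq C\Lambda,\qquad
\sum_{\mu_j>\Lambda}\mu_j^{-4}s_js_j^*\leq C\Lambda^{-2}. \]
In particular $\|s_j\|\leq C\mu_j$ and $j\leq C\mu_j^2\rk E$.
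\end{prop}
\begin{proof}
Let $\sigma\in\mathbf H$ be smooth, let $\sigma_t=\exp(-tL)\sigma$, and let $u_t$ be the length of $\sigma_t$ in the fibers of $\mathcal H$. Then $(\partial_t+\Delta)(u_t^2+\varepsilon)^{1/2}\leq0$ for $\varepsilon>0$. The maximum principle gives Kato's inequality $u_t\leq\exp(-t\Delta)u_0$, as in \cite{HSU}. Hence $u_{t/2}(x)^2\leq Ct^{-2}\|\sigma\|_2^2$ for $t\leq1$.

So for a unit vector $\xi\in\mathcal H_x$, the functional $\sigma\mapsto\langle\xi,\sigma_{t/2}(x)\rangle$ has squared norm at most $Ct^{-2}$. We compute this norm in the orthonormal basis $\{s_jU^r\}$ of $\mathbf H$. Since the $U^r$ are an orthonormal basis of $L^2(A_\theta,\tau)$,
\[ \sum_r|\langle\xi,s_j(x)U^r\rangle|^2=\langle\xi,s_j(x)s_j(x)^*\xi\rangle. \]
Therefore $\sum_j\exp(-t(\mu_j-1))s_js_j^*\leq Ct^{-2}$. Taking $t=1/\Lambda$ gives the first inequality. The next two follow by summing over dyadic intervals. For the last, apply $\int_M\tau$ to the first with $\Lambda=\mu_j$.
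\end{proof}

\begin{prop}\label{clr}
Let $V\in\End E$ be positive. The number of negative eigenvalues of $L+1-V$ on $H$, counted with multiplicity, is at most $C\int_M\tau(V^2)$.
\end{prop}
\begin{proof}
Choose a basis $\sigma_1,\ldots,\sigma_N$ of the negative spectral subspace that is orthonormal for the form $\langle\sigma,(L+1)\sigma\rangle$. Put $G=\sum\sigma_a\sigma_a^*$. Then
\begin{equation}\label{clr1}
N\leq\sum_a\langle\sigma_a,V\sigma_a\rangle=\int\tau(VG)\leq\Big(\int\tau(V^2)\Big)^{1/2}\Big(\int\tau(G^2)\Big)^{1/2}.
\end{equation}
Write $\sigma_a=\sum_jc_{aj}\mu_j^{-1/2}s_j$. The matrix $(c_{aj})$ has orthonormal rows, so it is a contraction. For $\Lambda>0$ split $\sigma_a=\sigma_a'+\sigma_a''$, where $\sigma'_a$ collects the terms with $\mu_j\leq\Lambda$. By Proposition \ref{weyl},
\[ \sum_a\sigma_a'\sigma_a'^*\leq\sum_{\mu_j\leq\Lambda}\mu_j^{-1}s_js_j^*\leq C\Lambda. \]
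Hence $G/2-C\Lambda\leq\sum\sigma_a''\sigma_a''^*$. Compressing by the spectral projection on which the left side is positive, we get $\tau((G/2-C\Lambda)_+)\leq\sum\tau(\sigma_a''\sigma_a''^*)$. Also $\int_0^\infty\|\sigma_a''\|_2^2\,d\Lambda=\sum_j|c_{aj}|^2=1$. So
\[ N\geq\int_M\int_0^\infty\tau\big((G/2-C\Lambda)_+\big)\,d\Lambda=\frac1{8C}\int_M\tau(G^2). \]
Together with (\ref{clr1}) this gives $N\leq8C\int\tau(V^2)$.
\end{proof}

\section{Curvature Estimates}

In this section $\theta$ is still arbitrary. We bound the operator norm of the curvature in terms of the energy. The estimates are stated for the flow, and apply to Yang--Mills connections as stationary solutions. Let $Q_\ell(x,t)=\overline B(x,\ell)\times[t-\ell^2,t]$.

We begin with Bernstein's gradient estimate, using states in place of the scalar maximum principle. If $\omega$ is a positive functional on $\End\E_x$, we extend it to nearby fibers by radial parallel transport. For any section $\Phi$ of $\End\E$ we then have, at the point $x$,
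\begin{equation}\label{state}
d(\omega(\Phi))=\omega(\nabla\Phi),\qquad\Delta(\omega(\Phi))=\omega(L\Phi).
\end{equation}
The same holds for $A_\theta$-valued functions, with $\omega$ constant.

\begin{lemma}\label{bernstein}
Let $\phi$ be a tensor with values in $\E$ or $\End\E$, and let $\psi=\nabla\phi$. Both $\phi$ and $\nabla$ may depend on time. Suppose that $\ell\leq\ell_0$ and that on $Q_\ell(x,t)$
\[ \|\phi\|\leq b,\qquad\|\Box\phi\|\leq K\ell^{-2}b,\qquad\|\Box\psi\|\leq K\ell^{-2}(\|\psi\|+b/\ell). \]
Then $\|\psi(x,t)\|\leq K'b/\ell$, where $K'$ depends only on $M$ and $K$.
\end{lemma}
\begin{proof}
Rescale so that $\ell=b=1$. Choose a cutoff $0\leq\chi\leq1$ with $\chi(x,t)=1$ that vanishes near the parabolic boundary. Let $\Phi=\chi^2|\psi|^2+\kappa|\phi|^2$, with $\kappa>0$ to be chosen. In
\[ \Box|\psi|^2=\sum_I\big((\Box\psi_I)^*\psi_I+\psi_I^*\Box\psi_I\big)-2|\nabla\psi|^2, \]
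the last term absorbs the cross terms that come from $\chi$, by the inequality $X^*Y+Y^*X\leq X^*X+Y^*Y$. Using the same formula for $\phi$, we get
\[ \Box\Phi\leq(K_1-2\kappa)|\psi|^2+K_1\chi^2\|\psi\|^2+K_1(1+\kappa), \]
where $K_1$ depends only on $M$ and $K$. Take $\kappa=K_1+1$.

Consider a point where $\|\Phi\|$ is largest. If $\chi=0$ there, then $\|\Phi\|\leq\kappa$. Otherwise choose a state $\omega$ at that point with $\omega(\Phi)=\|\Phi\|$. The function $\omega(\Phi)$ has a maximum there, so $\omega(\Box\Phi)\geq0$ by (\ref{state}). At the same point $\chi^2\|\psi\|^2\leq\|\Phi\|\leq\omega(|\psi|^2)+\kappa$. It follows that $2\omega(|\psi|^2)\leq K_1(1+2\kappa)$. In both cases $\|\Phi\|$ is bounded.
\end{proof}

\begin{cor}\label{derivatives}
\emph{(a)} If a solution of the flow has $\|F\|\leq b\leq4\ell^{-2}$ on $Q_\ell(x,t)$, where $\ell\leq\ell_0$, then $\|\nabla^jF(x,t)\|\leq C_jb\ell^{-j}$ for all $j$.

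\emph{(b)} For any connection, $\|\nabla^ls_j(x)\|\leq K\mu_j^{1+l/2}$. Here $K$ depends only on $l$, on a ball about $x$, and on bounds for $F$ and its derivatives in that ball.
\end{cor}
\begin{proof}
Apply Lemma \ref{bernstein} to successive derivatives, on successively smaller cylinders. For (a) use (\ref{bochner}). For (b) start from $\|s_j\|\leq C\mu_j$, take $\ell$ to be a small multiple of $\mu_j^{-1/2}$, and use
\[ L\nabla^ls_j=(\mu_j-1)\nabla^ls_j+\sum_{a+b=l}\big(\nabla^aF\#\nabla^bs_j+\nabla^a\Rm\#\nabla^bs_j\big). \qedhere\]
\end{proof}

Next we show that large curvature produces a bound state.

\begin{lemma}\label{bound}
Let $R\leq\ell_0$, and consider a solution of the flow on $[t-R^2,t]$ with $F(y,t)\neq0$. Then there are a time $t_0$ in this interval, numbers $0<\ell\leq R$ and $\Lambda\geq\|F(y,t)\|$, and a positive $V\in\End E$ supported in $T\cdot B(y,R)$, with the following properties at time $t_0$:
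\begin{enumerate}
\item $\|V\|\leq C\ell^{-2}$, and $L+1-V$ has an eigenvalue $\leq-\ell^{-2}$ on $H$;
\item $\int_M\tau(V^2)\leq C(\ell^2\Lambda)^{-2}\int_{T\cdot B(y,R)}e$;
\item either $\ell^2\Lambda=1$, or $R^2\|F(y,t)\|\leq4\ell^2\Lambda<4$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $Q_R(y,t)$ let $\delta(z,t')=R-\max\{d(y,z),\sqrt{t-t'}\}$. Let $(z_0,t_0)$ maximize $\delta^2\|F\|$, and let $\delta_0$ and $\Lambda$ be the values of $\delta$ and $\|F\|$ there. Then $R^2\|F(y,t)\|\leq\delta_0^2\Lambda$. On $Q_{\delta_0/2}(z_0,t_0)$ we have $\delta\geq\delta_0/2$, and so $\|F\|\leq4\Lambda$. Put $\ell=\min\{\delta_0/2,\Lambda^{-1/2}\}$. This gives (3).

We now work at time $t_0$. By Corollary \ref{derivatives}, $\|\nabla F\|\leq C\Lambda/\ell$ on $B(z_0,\ell/2)$. Choose a unit vector $\xi\in\mathcal H_{z_0}$ with $\langle\xi,|F|^2\xi\rangle\geq\Lambda^2/2$ and extend it radially. Then $\langle\xi,|F|^2\xi\rangle\geq\Lambda^2/4$ on a ball of radius $\ell/C\leq\ell/2$. On this ball $\|\nabla\xi\|\leq C/\ell$, by Lemma \ref{radial}. Multiplying $\xi$ by a cutoff, we obtain $\sigma\in\mathbf H$ supported in the ball with
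\[ \|\sigma\|_2=1,\qquad\langle\sigma,(L+1)\sigma\rangle\leq C_1\ell^{-2},\qquad\langle\sigma,|F|^2\sigma\rangle\geq\Lambda^2/4. \]
Let $0\leq\chi\leq1$ be a smooth $T$-invariant function that equals 1 on $T\cdot B(z_0,\ell/2)$ and is supported in $T\cdot B(z_0,\ell)$. Define
\[ V=4(C_1+1)\ell^{-2}\Lambda^{-2}\chi|F|^2. \]
Since $\|F\|$ is constant on orbits, $|F|^2\leq16\Lambda^2$ on the support of $\chi$. This gives (2) and the bound on $\|V\|$. Finally $\langle\sigma,(L+1-V)\sigma\rangle\leq-\ell^{-2}$. The section $\sigma$ is not invariant, but by Lemma \ref{weights} the operator has the same spectrum on $\mathbf H$ as on $H$.
\end{proof}

\begin{prop}\label{epsilon}
There is an $\varepsilon_0>0$, depending only on $M$, such that every Yang--Mills connection satisfies
\begin{equation}\label{eps}
R^2\|F(y)\|\leq C\Big(\int_{T\cdot B(y,R)}e\Big)^{1/2}
\end{equation}
whenever $R\leq\ell_0$ and the integral is less than $\varepsilon_0$.
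\end{prop}
\begin{proof}
By Lemma \ref{bound} and Proposition \ref{clr}, $(\ell^2\Lambda)^2\leq C\int_{T\cdot B(y,R)}e$. If the right side is less than 1, then the second alternative in Lemma \ref{bound}(3) holds.
\end{proof}

Near an orbit that is not rational, no smallness assumption is needed.

\begin{theorem}\label{nosmall}
Let $O$ be an orbit, let $r_1,r_2\in\Gamma_O$, and let $\Upsilon>0$. There are an invariant neighborhood $\mathcal U$ of $O$, a constant $K$, and a positive integer $N\leq C\Upsilon+1$, all independent of $\theta$ and of the module, with the following property. Put
\[ \lambda=\exp(2\pi i\theta(r_1,r_2)),\qquad\eta=\min_{1\leq d\leq N}|\lambda^d-1|, \]
and suppose that $\eta>0$. Then every solution of the flow on $[0,t]$ with initial energy at most $\Upsilon$ satisfies
\[ \|F(y,t)\|\leq K\Big(\frac1t+\frac1\eta\Big)\qquad\text{for all }y\in\mathcal U. \]
In particular, $\|F\|\leq K/\eta$ on $\mathcal U$ for every Yang--Mills connection of energy at most $\Upsilon$.
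\end{theorem}
\begin{proof}
Fix $x\in O$ and $a\in\{1,2\}$. The function $\gamma x\mapsto\gamma^{r_a}$ is well defined on $O$. Extend it to $M$, take the component of weight $r_a$, and normalize it near $O$. This gives a smooth function $f_a$ of weight $r_a$ with $|f_a|=1$ within some distance $2R_0$ of $O$, where $R_0\leq\ell_0$. Let $\mathcal U$ be the $R_0$-neighborhood of $O$. Below, $K$ and the constants in $O(\cdot)$ depend only on $M$, $\Upsilon$, $R_0$ and the $f_a$.

Let $y\in\mathcal U$, and apply Lemma \ref{bound} with $R=\min\{R_0,\sqrt t\}$. In the second alternative of (3) we have $\|F(y,t)\|\leq4/R^2$, which suffices because $\eta\leq2$. So assume that $\ell^2\Lambda=1$. It is enough to show that $\Lambda\leq K/\eta$.

\emph{A spectral gap.} The operator $\mathcal S=L+1-V$ on $H$ has an eigenvalue $\leq-\Lambda$. By Proposition \ref{clr} and Lemma \ref{bound}(2) it has at most $N$ negative eigenvalues, where $N=\lceil C\Upsilon\rceil$. Divide $(-\Lambda,0)$ into $N+1$ open intervals of equal length. One of them contains no eigenvalue. Let $P$ be the spectral projection onto the part of the spectrum below that interval. Its rank $d$ satisfies $1\leq d\leq N$.

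\emph{Almost invariance.} Let $Y_a$ be right multiplication by $f_aU^{r_a}\in C^\infty(M_\theta)$. These operators preserve $H$, commute with $V$, and satisfy
\begin{gather*}
Y_2Y_1=\lambda Y_1Y_2,\qquad Y_a^*Y_a=|f_a|^2,\\
[L,Y_a]s=\big((\Delta f_a)s-2\nabla_{\operatorname{grad}f_a}s\big)U^{r_a}.
\end{gather*}
Let $s$ be a unit eigenvector in the range of $P$, with eigenvalue $\nu\leq-\Lambda/(N+1)$. Then $\|\nabla s\|_2^2\leq\sup\|V\|\leq C\Lambda$. So $(\mathcal S-\nu)Y_as=[L,Y_a]s$ has norm $O(\Lambda^{1/2})$. On the range of $1-P$ we have $\mathcal S-\nu\geq\Lambda/(N+1)$. The same argument applies to $Y_a^*$, and since $d\leq N$ we conclude that
\begin{equation}\label{almost}
\|(1-P)Y_aP\|+\|PY_a(1-P)\|=O(\Lambda^{-1/2}).
\end{equation}
The function $g=1-|f_a|^2$ is invariant and vanishes on the support of $V$. Pairing the equation $\mathcal Ss=\nu s$ with $g^2s$ gives
\[ \|\nabla(gs)\|_2^2+(1-\nu)\|gs\|_2^2=\|\,|dg|\,s\|_2^2. \]
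Hence $\|gP\|=O(\Lambda^{-1/2})$.

\emph{The determinant.} Regard $X_a=PY_aP$ as a $d\times d$ matrix. By the last estimate and (\ref{almost}), $X_a^*X_a=1+O(\Lambda^{-1/2})$, and
\[ X_2X_1-\lambda X_1X_2=\lambda PY_1(1-P)Y_2P-PY_2(1-P)Y_1P=O(\Lambda^{-1}). \]
Either $\Lambda\leq K$, and we are done, or the $X_a$ have inverses of norm at most 2. In the second case $X_2X_1X_2^{-1}X_1^{-1}=\lambda+O(\Lambda^{-1})$. The left side has determinant 1. Therefore $\eta\leq|\lambda^d-1|\leq K/\Lambda$.
\end{proof}

\section{Limits of Projective Modules}

We now turn curvature bounds into convergence. The eigenvectors of $L$ take the place of a gauge condition. Let $\mathbb K$ denote the compact operators on $\ell^2$.

We first recall how a bundle is recovered from a frame. Let $\Phi=(\sigma_1,\sigma_2,\ldots)$ be a row of invariant sections of $\E$ over an invariant open set. We assume that the row is finite, or rapidly decreasing with all derivatives, and that $\Phi\Phi^*=\sum\sigma_j\sigma_j^*\geq c>0$. Put
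\begin{equation}\label{gram}
g=\Phi^*\Phi,\qquad a=\Phi^*\nabla\Phi.
\end{equation}
These are invariant forms with values in $A_\theta\otimes\mathbb K$, and the spectrum of $g$ lies in $\{0\}\cup[c,\infty)$. So the support projection $q$ of $g$, and the powers $g^{\pm1/2}$ taken on the range of $q$, are given by holomorphic functional calculus. The map $v=\Phi g^{-1/2}$ is an invariant unitary from $q\ell^2(A_\theta)$ onto $\E$, and
\begin{equation}\label{recover}
v^*\nabla v=qd+\big(g^{-1/2}ag^{-1/2}+g^{1/2}d(g^{-1/2})\big)q.
\end{equation}

\begin{prop}\label{limit}
Let $E_i$ be modules of bounded rank with connections $\nabla_i$, and let $\mathcal O\subset M$ be open and invariant. Suppose that, for each $j$, the functions $\|\nabla_i^jF_i\|$ are bounded on compact subsets of $\mathcal O$, uniformly in $i$. After passing to a subsequence, there are a smooth invariant projection $q:\mathcal O\to A_\theta\otimes\mathbb K$ and an invariant connection $\nabla_\infty$ on $\E_\infty=q\ell^2(A_\theta)$ with the following property. Over each invariant open set $\mathcal O'$ with compact closure in $\mathcal O$ there are, for large $i$, invariant unitaries $u_i:\E_\infty\to\E_i$ such that $u_i^*\nabla_iu_i\to\nabla_\infty$ in $C^\infty$.
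\end{prop}
\begin{proof}
We suppress the index $i$, and let $K$ and $c$ denote positive constants that may depend on $\mathcal O'$ but not on $i$. Take $\sigma_j=\exp(-\mu_j)s_j$.

We first show that $\Phi\Phi^*\geq c$ on $\mathcal O'$. Let $x\in\mathcal O'$ and let $\xi\in\mathcal H_x$ be a unit vector. By Lemma \ref{radial} there is a smooth $\sigma\in\mathbf H$ with $\sigma(x)=\xi$ and $\|(L+1)^2\sigma\|_2\leq K$. Its expansion $\sigma=\sum c_{jr}s_jU^r$ converges in the Sobolev norm of order 4, and hence uniformly. By the Cauchy--Schwarz inequality,
\[ 1=|\langle\xi,\sigma(x)\rangle|^2\leq K^2\sum_j\mu_j^{-4}\langle\xi,s_j(x)s_j(x)^*\xi\rangle. \]
By Proposition \ref{weyl}, the terms with $\mu_j>\Lambda$ contribute at most $1/2$ for some $\Lambda$ independent of $i$. The remaining terms give $\Phi\Phi^*\geq c$.

Since the ranks are bounded, $\mu_j\geq c\sqrt j$. By Corollary \ref{derivatives}(b), each covariant derivative of $\sigma_j$ is $O(\exp(-c\sqrt j))$ on $\mathcal O'$. So the entries of the matrices (\ref{gram}) decay rapidly together with all their derivatives, uniformly in $i$.

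An invariant function $h$ with bounded derivative satisfies
\[ \|\beta_\gamma(h(x))-h(x)\|=\|h(\gamma x)-h(x)\|\leq K\,d(\gamma,1). \]
Bounded elements of $A_\theta$ with this property are approximated uniformly by their Fej\'er means, so they form a precompact set. The same is true of the values of invariant 1-forms on unit vectors. By the Arzel\`a--Ascoli theorem and a diagonal argument, a subsequence of $(g_i,a_i)$ converges locally uniformly on $\mathcal O$. By interpolation it converges in $C^\infty_{\mathrm{loc}}$.

The spectral gap is uniform on $\mathcal O'$. So the projections $q_i$ converge to a projection $q$, and the connections (\ref{recover}) converge to a connection $\nabla_\infty$ on its range. For large $i$ we may take $u_i=v_iq_iq(qq_iq)^{-1/2}$.
\end{proof}

\section{Removal of Singularities}

Throughout this section $S$ is a finite union of orbits of dimension at most 1. We are given a bundle $\E=q\ell^2(A_\theta)$ over $M\setminus S$, as in Proposition \ref{limit}, with an invariant Yang--Mills connection of finite energy. We assume that it satisfies (\ref{eps}) whenever $\overline B(y,R)$ misses $S$, $R\leq\ell_0$ and the integral is less than $\varepsilon_0$. Constants may now depend on the connection.

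We work near one orbit $O\subset S$. Let $c\in\{3,4\}$ be its codimension and let $\varrho$ be the distance to $O$. For a continuous function $W$, we say that $\Delta W\leq hW$ \emph{in the barrier sense} if, for each $x$, there is a smooth function $W_x\leq W$ near $x$ with $W_x(x)=W(x)$ and $\Delta W_x(x)\leq h(x)W(x)$.

\begin{lemma}\label{barrier}
Let $W>0$ be continuous on a punctured neighborhood of $O$. Suppose that $\Delta W\leq hW$ in the barrier sense with $h=o(\varrho^{-2})$, and that $W=O(\varrho^{-b})$ for some $b<c-2$. Then $W=O(\varrho^{-\alpha})$ for every $\alpha>0$. If $h=O(\varrho^{-1})$, then $W$ is bounded.
\end{lemma}
\begin{proof}
We have $\Delta\varrho^a=-a(a+c-2)\varrho^{a-2}+O(\varrho^{a-1})$. Let $w=\varrho^{-\alpha}$ with $0<\alpha<c-2$, or let $w=2-\varrho^{1/2}$ if $h=O(\varrho^{-1})$. Choose $b'$ with $\max\{b,0\}<b'<c-2$. There is a $\varrho_0$ such that $w_\varepsilon=w+\varepsilon\varrho^{-b'}$ satisfies $\Delta w_\varepsilon>hw_\varepsilon$ on $\{0<\varrho\leq\varrho_0\}$, for all $\varepsilon>0$.

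The ratio $W/w_\varepsilon$ tends to 0 at $O$. Suppose that it has an interior maximum $A$ at $x$. Then $W_x-Aw_\varepsilon$ has a maximum at $x$, so $hW\geq A\Delta w_\varepsilon>hW$ there, which is absurd. Hence $W\leq w_\varepsilon\max_{\varrho=\varrho_0}(W/w)$. Now let $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{kato}
Let $\psi$ be a tensor with values in $\End\E$. Suppose that, at a point $x$,
\[ |\nabla_v\psi|^2\leq\kappa|\nabla\psi|^2+K\quad\text{for all unit vectors }v, \]
where $1/2<\kappa<1$ and $K\geq0$. Let $\omega$ be a positive functional on $\End\E_x$, extended radially. Put $f=1+\omega(|\psi|^2)$ and $b=2-1/\kappa$. Then at $x$,
\[ \Delta f^{b/2}\leq f^{b/2-1}\big(|\omega(\psi^*L\psi)|+2K\omega(1)\big). \]
\end{lemma}
\begin{proof}
By (\ref{state}) and the Cauchy--Schwarz inequality,
\[ \Delta f=2\operatorname{Re}\omega(\psi^*L\psi)-2\omega(|\nabla\psi|^2),\qquad|df|^2\leq4f\big(\kappa\,\omega(|\nabla\psi|^2)+K\omega(1)\big). \]
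Insert these in $\Delta f^{b/2}=\frac b2f^{b/2-1}\big(\Delta f+(1-\frac b2)|df|^2/f\big)$. The terms in $\omega(|\nabla\psi|^2)$ cancel, because $(2-b)\kappa=1$.
\end{proof}

We will use this lemma in two ways. If $\omega=\tau$, then $\omega$ is parallel, and we obtain an inequality for a power of $1+\tau(|\psi|^2)$. If $\omega$ is a state with $\omega(|\psi(x)|^2)=\|\psi(x)\|^2$, then we obtain an inequality in the barrier sense for a power of $1+\|\psi\|^2$. The operator norm alone is borderline when $O$ is a circle, so we start with the trace.

\begin{prop}\label{bounded}
For every $j\geq0$, the function $\|\nabla^jF\|$ is bounded on $M\setminus S$.
\end{prop}
\begin{proof}
By (\ref{eps}) with $R=\varrho(x)/2$, we have near $O$
\begin{equation}\label{tube}
\|F(x)\|\leq K\varrho(x)^{-2}\Big(\int_{\varrho<2\varrho(x)}e\Big)^{1/2}=o(\varrho(x)^{-2}).
\end{equation}
In an orthonormal frame, for distinct $a,b\neq1$, the Yang--Mills equation and the Bianchi identity read
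\[ \nabla_1F_{1a}=-\sum_{a'\neq1,a}\nabla_{a'}F_{a'a},\qquad\nabla_1F_{ab}=\nabla_aF_{1b}-\nabla_bF_{1a}. \]
Each right side has two terms, and no component of $\nabla F$ occurs twice. So $|\nabla_1F|^2\leq2\sum_{a\neq1}|\nabla_aF|^2$. Thus Lemma \ref{kato} applies to $\psi=F$ with $\kappa=2/3$, $K=0$ and $b=1/2$. By (\ref{bochner}), both $W=(1+e)^{1/4}$ and $W=(1+\|F\|^2)^{1/4}$ satisfy
\begin{equation}\label{Wineq}
\Delta W\leq K(1+\|F\|)W
\end{equation}
in the barrier sense.

\emph{The energy density.} From (\ref{bochner}) and (\ref{tube}) we also have $\Delta e\leq K\varrho^{-2}e$. The mean value inequality gives $e(x)\leq K\varrho(x)^{-4}\int_Be$, where $B=B(x,\varrho(x)/2)$. If $O$ is a circle, the nearest-point projection maps $B$ into an arc of length $O(\varrho(x))$. So $B$ has at least $1/(K\varrho(x))$ disjoint translates under $T$, all with the same energy. For both values of $c$ we conclude that $e=O(\varrho^{-c})$. Since $c/4<c-2$, Lemma \ref{barrier} applies to $(1+e)^{1/4}$. It gives, in particular, $e=O(\varrho^{-1})$.

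\emph{The curvature.} The integral in (\ref{tube}) is now $O(\varrho(x)^2)$, so $\|F\|=O(\varrho^{-1})$. Hence $(1+\|F\|^2)^{1/4}=O(\varrho^{-1/2})$. By (\ref{Wineq}) and the last part of Lemma \ref{barrier}, $\|F\|$ is bounded.

\emph{The derivatives.} Let $j\geq1$, and suppose that $\nabla^aF$ is bounded for $a<j$. Put $\phi=\nabla^{j-1}F$ and $\psi=\nabla\phi$. By (\ref{bochner}), $L\phi$ is bounded and $\|L\psi\|\leq K(1+\|\psi\|)$. Lemma \ref{bernstein} with $\ell=\varrho/2$ gives $\|\psi\|=O(\varrho^{-1})$.

Write $\psi_\mu=\nabla_\mu\phi$. The tensors $\sum_\mu\nabla_\mu\psi_\mu=-L\phi$ and $\nabla_\mu\psi_\nu-\nabla_\nu\psi_\mu$ are bounded. Therefore
\[ |\nabla_1\psi|^2\leq\sum_{a\neq1}\big(4|\nabla_a\psi_a|^2+2|\nabla_a\psi_1|^2\big)+K\leq4\sum_{a\neq1}|\nabla_a\psi|^2+K. \]
So Lemma \ref{kato} applies with $\kappa=4/5$ and $b=3/4$. The function $W=(1+\|\psi\|^2)^{3/8}$ then satisfies $\Delta W\leq KW$ in the barrier sense, and $W=O(\varrho^{-3/4})$. By Lemma \ref{barrier} it is bounded.
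\end{proof}

\begin{theorem}\label{removal}
There are a module $E$ over $C^\infty(M_\theta)$ and a smooth Yang--Mills connection on $E$ whose restriction to $M\setminus S$ is isomorphic to $(\E,\nabla)$ by an invariant unitary.
\end{theorem}
\begin{proof}
We use the following fact. Let $h$ be a smooth function with values in a Banach space, defined on a ball minus a closed set of zero 3-dimensional Hausdorff measure. If all derivatives of $h$ are bounded, then $h$ extends smoothly to the ball. Indeed, almost every segment in a given direction misses the set, so $h$ and its derivatives are Lipschitz and satisfy Taylor's formula across it.

Let $\mathcal B$ be the space of sections of $\E$ over $M\setminus S$, not necessarily invariant, all of whose covariant derivatives are bounded. We claim that there are finitely many $\sigma_a\in\mathcal B$ with $\sum\sigma_a\sigma_a^*\geq1$.

Cover $M$ by finitely many balls $B=B(x_0,\ell_0)$ with $x_0\notin S$. Choose finitely many $\xi_a\in\E_{x_0}$ with $\sum\xi_a\xi_a^*=1$. Let $Z\subset B$ be the set of points whose segment to $x_0$ meets $S$. It is closed in $B$ and has dimension at most 2. Extend the $\xi_a$ radially over $B\setminus Z$. By Lemma \ref{radial} and Proposition \ref{bounded}, all their covariant derivatives are bounded. Applying the fact above in local trivializations, we extend them over $Z\setminus S$ with the same bounds. The identity $\sum\xi_a\xi_a^*=1$ holds throughout $B\setminus S$. Multiplying by cutoffs proves the claim.

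Next we make these sections invariant. The torus acts on $\mathcal B$ and preserves the supremum norm of each covariant derivative. For $\sigma\in\mathcal B$ the map $\gamma\mapsto\gamma\cdot\sigma$ is continuous in the supremum norm. This is clear on compact subsets of $M\setminus S$, and follows near $S$ from the bound on $\nabla\sigma$. So $\sigma$ is a uniform limit of finite sums of elements of $\mathcal B$ that each have a single weight. If $\sigma'$ has weight $r$, then $\sigma'U^{-r}$ is invariant and has the same value of $\sigma'\sigma'^*$. Using $(\sum_1^n\sigma_i')(\sum_1^n\sigma_i')^*\leq n\sum_1^n\sigma_i'\sigma_i'^*$, we obtain a finite row $\Phi$ of invariant elements of $\mathcal B$ with $\Phi\Phi^*$ bounded below by a positive constant.

The finite matrices $g$ and $a$ of (\ref{gram}) have bounded derivatives of all orders, so they extend smoothly over $S$. The spectral gap of $g$ persists by continuity. The support projection of $g$ therefore defines a module $E$ over $C^\infty(M_\theta)$, and (\ref{recover}) defines a smooth connection on it. This connection is Yang--Mills by continuity.
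\end{proof}

\section{The Compactness Theorem}

We can now prove the main result. For an orbit $O$, let $\delta_O$ be the invariant probability measure on $O$.

\begin{theorem}\label{main}
Let $\theta$ be irrational on $M$. Let $\nabla_i$ be Yang--Mills connections of bounded energy on modules $E_i$ of bounded rank over $C^\infty(M_\theta)$. After passing to a subsequence, there are a finite union $S$ of orbits of dimension at most 1, a module $E_\infty$, and a smooth Yang--Mills connection $\nabla_\infty$ on $E_\infty$, such that the following hold.
\begin{enumerate}
\item Over each invariant open set whose closure misses $S$ there are, for large $i$, invariant unitaries $u_i:\E_\infty\to\E_i$ with $u_i^*\nabla_iu_i\to\nabla_\infty$ in $C^\infty$. In particular $\rk E_i=\rk E_\infty$ for large $i$.
\item There are numbers $m_O\geq\varepsilon_0$ such that, weakly as measures,
\[ e_i\,d\mathrm{vol}\longrightarrow e_\infty\,d\mathrm{vol}+\sum_{O\subset S}m_O\delta_O. \]
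\item If the $\nabla_i$ are instantons, then so is $\nabla_\infty$. In that case $m_O=8\pi^2d_O$ for positive integers $d_O$, and $k(E_\infty)=\lim k(E_i)-\sum d_O$.
\end{enumerate}
\end{theorem}
\begin{proof}
Pass to a subsequence for which $e_i\,d\mathrm{vol}$ converges weakly to an invariant measure $\nu$. Let $S$ be the union of the rational orbits $O$ with $\nu(O)\geq\varepsilon_0$. There are finitely many of them, and they have dimension at most 1.

Every other orbit $O$ has a neighborhood on which the $\|F_i\|$ are uniformly bounded. If $O$ is not rational, this follows from Theorem \ref{nosmall}, applied to a pair $r_1,r_2\in\Gamma_O$ with $\theta(r_1,r_2)$ irrational. If $\nu(O)<\varepsilon_0$, it follows from Proposition \ref{epsilon}. Corollary \ref{derivatives} then bounds the derivatives of the $F_i$, and Proposition \ref{limit} gives a limit over $M\setminus S$. The limit is Yang--Mills, has finite energy, and inherits (\ref{eps}) from the $\nabla_i$. By Theorem \ref{removal} it extends over $S$. This proves (1). The measure $\nu-e_\infty\,d\mathrm{vol}$ is invariant and supported in $S$, which gives (2) with $m_O=\nu(O)$.

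Now let the $\nabla_i$ be instantons. It remains only to show that $m_O\in8\pi^2\Z$. Let $\mathcal N$ be a closed tubular neighborhood of $O$ that meets no other orbit in $S$. Using an invariant cutoff in a collar of $\partial\mathcal N$, change $\nabla_i$ to a connection $\nabla_i'$ that equals $u_i\nabla_\infty u_i^*$ near $\partial\mathcal N$. The change tends to zero in $C^1$, so
\begin{equation}\label{defect}
\int_{\mathcal N}\tau(F_i'\wedge F_i')-\int_{\mathcal N}\tau(F_\infty\wedge F_\infty)\longrightarrow m_O.
\end{equation}

Let $X$ be the unit sphere bundle of the sum of the normal bundle of $O$ and a trivial line bundle. It is the double of $\mathcal N$, and is diffeomorphic to $S^4$ or $S^1\times S^3$. Projection gives a smooth equivariant map $X\to\mathcal N$ that preserves orientation on one hemisphere and reverses it on the other. Pull back $(\E_i,\nabla_i')$ to the first hemisphere and $(\E_\infty,\nabla_\infty)$ to the second, and glue them by $u_i$. We obtain an equivariant bundle $\mathcal W$ of finitely-generated projective $A_\theta$-modules over $X$, with a smooth invariant connection. The left side of (\ref{defect}) is $\int_X\tau(F_{\mathcal W}\wedge F_{\mathcal W})$.

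Give $X$ an invariant metric and a spin structure. A finite cover of $T$ acts on the spinor bundle, and the kernel of the covering acts by a character. Extend this character to the cover and twist by its inverse. Then $T$ itself acts on spinors, commuting with the Dirac operator.

Let $D^\pm$ be the Dirac operators twisted by the Hilbert space completion of $\mathcal W$. Their kernels are right modules over the von Neumann closure of $A_\theta$. The $L^2$-index theorem for bundles of finitely-generated projective modules over a finite von Neumann algebra \cite{schick} says that their von Neumann dimensions are finite, and that
\[ \dim_\tau\ker D^+-\dim_\tau\ker D^-=\int_X\hat A(X)\,\tau\Big(\exp\frac{iF_{\mathcal W}}{2\pi}\Big). \]
Since $X$ has signature zero, the right side is $-\frac1{8\pi^2}\int_X\tau(F_{\mathcal W}\wedge F_{\mathcal W})$. As in Lemma \ref{weights},
\[ \ker D^\pm=\bigoplus_r(\ker D^\pm)^TU^r\cong(\ker D^\pm)^T\otimes L^2(A_\theta,\tau). \]
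So $\dim_\tau\ker D^\pm$ is the ordinary dimension of the invariant subspace $(\ker D^\pm)^T$, an integer. Hence the left side of (\ref{defect}) lies in $8\pi^2\Z$, and so does its limit.
\end{proof}

When the action is trivial, Theorem \ref{main} reduces to Uhlenbeck's theorem for unitary groups.

Now let $\theta$ be irrational and consider $S^4_\theta$. Peterka \cite{peterka} proved that every nonzero finitely-generated projective $C(S^4_\theta)$-module is isomorphic to exactly one of the modules $N(n,s)$, where $n\geq1$ and $s\in\Z$, and that direct sums add the pairs $(n,s)$. The same classification holds for smooth modules, since $C^\infty(S^4_\theta)$ is closed under holomorphic functional calculus. The module $N(n,s)$ has rank $n$. The charge is additive, vanishes on free modules, and is $\pm1$ on the Connes--Landi module $N(2,-1)$. So we can orient $S^4$ in such a way that $k(N(n,s))=s$.

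Let $\mathcal M(n,s)$ be the set of gauge equivalence classes of instantons on $N(n,s)$. The space $\Sigma/T$ of rational orbits is a circle. To an instanton together with an unordered list $O_1,\ldots,O_d$ of such orbits we assign the measure $e\,d\mathrm{vol}+8\pi^2\sum\delta_{O_a}$. As in \cite[\S4.4]{DK}, a sequence of such pairs is said to converge to a pair if the measures converge weakly, and the connections converge modulo gauge away from the orbits of the limit pair.

\begin{cor}\label{sphere}
For irrational $\theta$, $n\geq1$ and $s\geq0$, the space
\[ \coprod_{d=0}^s\mathcal M(n,s-d)\times\operatorname{Sym}^d(\Sigma/T) \]
is sequentially compact. The curvatures of all instantons on $N(n,s)$ are uniformly bounded on each compact subset of $S^4\setminus\Sigma$.
\end{cor}
\begin{proof}
Pass to a subsequence for which $d$ is constant and the lists of orbits converge, and apply Theorem \ref{main} to the instantons. The limit module is determined by its rank and its charge, and the charge is nonnegative. The second claim follows from Theorem \ref{nosmall}.
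\end{proof}

The set $\Sigma$ cannot be made smaller.

\begin{example}\label{bubble}
Let $x\in\Sigma$, say with $\zeta_2(x)=0$, so that $x$ is fixed by the second circle of $T$. The classical instantons of charge one with center $x$ and scale $\varepsilon$ are invariant under this circle. Write one of them in terms of an equivariant projection $p_0:S^4\to M_n(\mathbb C)$, where the circle acts on $\mathbb C^n$ with weights $b_1,\ldots,b_n$. Identify $C^*(U_1)$ with the functions of $w\in S^1$, and put
\[ \tilde p(y)(w)=p_0((w,1)\cdot y),\qquad D=\operatorname{diag}(U_2^{b_1},\ldots,U_2^{b_n}),\qquad p=D\tilde pD^*. \]
Then $p$ is invariant. The same formulas, applied to the connection form, give an instanton of rank 2 and charge 1 over $S^4_\theta$. Its energy density is the average of the classical one over $T$. As $\varepsilon\to0$, the energy measures converge to $8\pi^2\delta_{T\cdot x}$.
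\end{example}

\section{Manifolds without Rational Orbits}

In this section we assume that no orbit is rational. For commutative 4-manifolds the Yang--Mills flow exists for all time \cite{waldron}, but its curvature may become unbounded as $t\to\infty$. Under our assumption this cannot happen.

\begin{theorem}\label{free}
Suppose that $M$ has no rational orbit, and let $E$ be any module over $C^\infty(M_\theta)$.
\begin{enumerate}
\item Every sequence of Yang--Mills connections on $E$ with bounded energy has a subsequence that converges in $C^\infty$ modulo gauge. In particular, the moduli space of instantons on $E$ is compact.
\item Every connection on $E$ is the initial value of a solution of the Yang--Mills flow on $[0,\infty)$. For $t\geq1$ the curvature and its derivatives are bounded in terms of $M_\theta$ and the initial energy. Along a sequence of times tending to infinity, the solution converges in $C^\infty$ modulo gauge to a Yang--Mills connection on $E$.
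\item The Yang--Mills functional attains its infimum over all connections on $E$.
\item For any $n_0$ and $\Upsilon$, only finitely many isomorphism classes of modules of rank at most $n_0$ admit a connection of energy at most $\Upsilon$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) is Theorem \ref{main}. The set $S$ is empty, so the $u_i$ are isomorphisms of modules.

For (2), short-time existence is proved as in \cite[\S6.3]{DK}. Write $\tilde\nabla=\nabla_0+a$, and consider
\[ \partial_ta=-d_{\tilde\nabla}^*F_{\tilde\nabla}-d_{\tilde\nabla}d_{\tilde\nabla}^*a,\qquad a(0)=0. \]
This is a semilinear system whose principal part is the scalar heat operator. Picard iteration and parabolic regularity for such a system use only estimates for the scalar heat equation, and these hold for functions with values in any Banach space. The iterates are invariant and skew-adjoint. If the gauge transformations $u(t)$ solve $(\partial_tu)u^*=d_{\tilde\nabla}^*a$ with $u(0)=1$, then $u^*\tilde\nabla u$ solves the flow.

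Cover $M$ by finitely many of the neighborhoods in Theorem \ref{nosmall}. We get $\|F(t)\|\leq K(1+1/t)$ for as long as the solution exists, with $K$ depending only on $M_\theta$ and a bound for the initial energy. Corollary \ref{derivatives} then bounds every $\nabla^jF$ for $t$ bounded away from 0. So $\partial_t\nabla$ has bounded covariant derivatives of all orders. By induction and Gronwall's inequality, its derivatives with respect to $\nabla_0$ are bounded up to any finite time. Hence the solution converges smoothly at that time and can be continued.

Since $\frac d{dt}\YM=-2\int\tau(|d_\nabla^*F|^2)$, there are times $t_i\to\infty$ at which this integral tends to zero. Proposition \ref{limit} with $\mathcal O=M$ gives a subsequence of the $\nabla(t_i)$ that converges modulo gauge, and the limit is Yang--Mills.

For (3), take a minimizing sequence and run the flow for time 1. The new sequence is again minimizing, and its curvatures are uniformly bounded with all derivatives. By Proposition \ref{limit}, a subsequence converges modulo gauge to a connection on $E$, which is a minimizer. For (4), apply the same argument to connections on a sequence of pairwise non-isomorphic modules. It would make infinitely many of them isomorphic to the limit.
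\end{proof}

\section{Further Directions}

Theorem \ref{main} is the compactness result that one needs in order to define Donaldson invariants for $M_\theta$. We have not treated the other ingredients, which are transversality, orientations and reducible connections. The situation of Theorem \ref{free} should be the simplest, since no compactification is needed there. It would be interesting to know whether the resulting invariants depend on $\theta$.

We have also not proved a gluing theorem. In particular, we do not know from our results which points of the space in Corollary \ref{sphere} are limits of smooth instantons. This question is of special interest for Peterka's modules $N(1,s)$, which have no commutative counterpart. The energy measure records only the orbit of a bubble. The proof of Theorem \ref{nosmall} suggests a finer compactification, in which a bubble is recorded by a finite-dimensional representation of $C(M_\theta)$.

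Finally, Sections 2--4 apply to every $\theta$, but Section 5 uses the assumption that the rational orbits have codimension at least 3. If $\theta$ is entirely rational, then $A_\theta$ is a bundle of matrix algebras and the problem is an equivariant form of the classical one. For $m=3$ there are mixed cases, in which the generic orbit is not rational but some 2-dimensional orbits are. In those cases our estimates still give convergence away from finitely many orbits, but we have not shown that the limit extends across them.

\end{document}
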